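\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bu}{\mathbf u}
\newcommand{\bk}{\mathbf k}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\tx}{{\tilde x}}

\title{Stability of viscous St. Venant roll-waves at onset: all periods and two-dimensional perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

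\begin{document}

\begin{abstract}
We determine the spectral stability of planar roll-waves of the two-dimensional viscous St. Venant equations as the Froude number $F$ decreases to $2$. Barker, Johnson, Noble, Rodrigues and Zumbrun treated perturbations that are constant across the slope, for small waves whose rescaled period lies in a compact set. We treat every roll-wave and every Bloch--Fourier perturbation. The resulting criterion is explicit in complete elliptic integrals and decides stability everywhere off its own boundary. For the depth-averaged Newtonian stress, stable waves exist near onset if the viscosity $\nu$ is less than $1/3$, and all waves are unstable if $\nu>1/3$. For small $\nu$, part of the one-dimensional stability band is lost to perturbations that are necessarily oblique.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we study roll-waves of the viscous St. Venant equations for shallow flow down an inclined plane, in two horizontal dimensions:
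\begin{equation}\label{sv}
\partial_th+\Div(h\bu)=0,\qquad
\partial_t(h\bu)+\Div(h\bu\otimes\bu)+\nabla\frac{h^2}{2F^2}=h\mathbf e_1-|\bu|\bu+\Div(h\Sigma).
\end{equation}
Here $h>0$ is the depth, $\bu=(u,v)$ is the velocity, $x$ runs down the slope and $y$ across it, and $F$ is the Froude number. We allow the stresses
\[
\Sigma_{il}=\mu\,\partial_lu_i+\mu'\,\partial_iu_l+\mu''(\Div\bu)\delta_{il},\qquad \mu>0,\quad b:=\mu'+\mu''\ge0 .
\]
One-dimensional flows see only $\nu:=\mu+b$. Two standard choices are the \emph{Laplacian stress} $\mu=\nu$, $\mu'=\mu''=0$, and the depth-averaged \emph{Newtonian stress} $\mu=\mu'=\nu/4$, $\mu''=\nu/2$ of \cite{M}.

A \emph{roll-wave} is a nonconstant periodic solution $(\bar h,\bar u,0)(x-ct)$, of least period $L$. The flux $j=\bar h(c-\bar u)$ is constant, and positive (\S\ref{s:prof}). Dividing $h,x,y$ by $h_0$ and $\bu,t$ by $\sqrt{h_0}$ preserves \eqref{sv} and multiplies $j$ and the viscosities by $h_0^{-3/2}$. So we normalize $j=1/F$, which makes the depth at the sonic point equal to one. We set
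\[
\delta=\sqrt{F-2},\qquad X=\frac{\delta}{\sqrt\nu}\int_0^L\bar h\,dx,
\]
and call $X$ the rescaled period.

The onset theorem of Barker, Johnson, Noble, Rodrigues and Zumbrun \cite{BJNRZ} decides stability as $\delta\to0$ for perturbations independent of $y$. Our goal is to decide it for all perturbations and all waves.

\subsection{Summary of previous work}

\subsubsection{Diffusive spectral stability conditions}
For $|\xi|\le\pi/L$ and $\eta\in\mathbb R$, let $\sigma(\xi,\eta)$ be the set of $\lambda$ for which the linearized equations, in the frame of the wave, have a nonzero solution equal to $e^{\lambda t+i\xi x+i\eta y}$ times an $L$-periodic function of $x$. The wave is \emph{unstable} if some such $\lambda$ has positive real part. It is \emph{stable} if the following hold.
\begin{itemize}
\item[(D1)] $\Re\lambda<0$ on $\sigma(\xi,\eta)$, except for $\lambda=0$ at $(\xi,\eta)=(0,0)$.
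\item[(D2)] $\Re\lambda\le-c_0\min(1,\xi^2+\eta^2)$ on $\sigma(\xi,\eta)$, for some $c_0>0$.
\item[(D3)] The eigenvalue $0\in\sigma(0,0)$ has algebraic multiplicity two.
\item[(H1)] For $\eta=0$, the two eigenvalues issuing from $0$ have distinct slopes in $\xi$.
\end{itemize}
We say \emph{1d-stable} and \emph{1d-unstable} when only $\eta=0$ is considered. 1d-stable waves are nonlinearly stable under localized one-dimensional perturbations \cite{JZN,RZ}.

\subsubsection{The one-dimensional theory at onset}
Near $F=2$, small roll-waves are described by the KdV--Kuramoto--Sivashinsky equation with weak dissipation. The dissipation selects one cnoidal wave for each elliptic modulus $k\in(0,1)$. Its period $X(k)$ is an increasing bijection of $(0,1)$ onto $(2\pi,\infty)$ \cite{EMR,BJNRZ}, and each of these cnoidal waves continues to roll-waves of \eqref{sv} \cite[Theorem 1.6]{BJNRZ}.

Bar and Nepomnyashchy \cite{BN1} computed the first dissipative correction to the KdV spectrum. The supremum of its real part is denoted by $\Ind(k)$. Building on \cite{JNRZ}, Theorem 1.8 of \cite{BJNRZ} shows that, for small $\delta$, these roll-waves are 1d-stable if $\Ind(k)<0$ and 1d-unstable if $\Ind(k)>0$. That theorem is local in $k\in(0,1)$. It also assumes that the nonzero Bloch eigenvalues of the cnoidal wave are simple, which is called condition (A). The following was proved by interval arithmetic.

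\begin{proposition}[\cite{B}; see {\cite[Proposition 1.4]{BJNRZ}}]\label{p:barker}
There are $k_l\in[0.9421,0.9426]$ and $k_r\in[0.9999983,0.9999984]$ such that, for $0.2\le k\le1-3\cdot10^{-12}$, condition (A) holds, $\Ind(k)<0$ on $(k_l,k_r)$, and $\Ind(k)>0$ outside $[k_l,k_r]$.
\end{proposition}

The corresponding periods are $X_l\approx8.44$ and $X_r\approx26.06$.

\subsubsection{Transverse perturbations}
Yang and Zumbrun \cite{YZ} computed two-dimensional stability diagrams for \emph{inviscid} roll-waves, by a combination of analysis and numerics. Oblique perturbations of cnoidal waves in dissipative amplitude equations were studied formally in \cite{BN2}. Transverse instability for the conservative Zakharov--Kuznetsov equation is proved in \cite{J}. We know of no earlier rigorous two-dimensional stability result for viscous St. Venant roll-waves.

\subsection{Description of main results}
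Let $K,E$ be the complete elliptic integrals of modulus $k$. Put $(e_1,e_2,e_3)=(2-k^2,\,2k^2-1,\,-1-k^2)$ and $f(a)=4\prod(a-e_i)=4a^3-g_2a-g_3$. Define
\begin{gather}\label{data}
p_0=e_1-(e_1-e_3)\frac EK,\quad D=\frac{g_2}{12}-p_0^2,\quad J=-\frac{2g_2p_0+3g_3}5,\quad R=\frac{2g_2^2+36g_3p_0}{7J},\\
N(a)=f(a)+(R+12p_0)\Big(a^2-\frac{g_2}6\Big)+(Rp_0+g_2)a.\notag
\end{gather}
We shall see in \S\ref{s:kdv} that $X(k)=2K\sqrt{R/3}$ and
\begin{equation}\label{ind}
\Ind(k)=\max\Big\{\frac{4N(a)}{R^2(p_0-a)}\ :\ a\in(-\infty,e_3]\cup[e_2,e_1]\Big\}.
\end{equation}
Next set $\alpha_i=f'(e_i)/(p_0-e_i)$, $\gamma_i=4N(e_i)/(e_i-p_0)$, $\gamma=\sum\gamma_i$, and
\[
P_3(x)=\prod_{i=1}^3(x-\alpha_i),\qquad P_2(x)=P_3(x)\sum_{i=1}^3\frac{\gamma_i}{x-\alpha_i},\qquad P_1(x)=\frac{48J}{f(p_0)}(Dx-5J).
\]
If $\Ind(k)<0$, then $P_2$ has real roots $\beta_1<\beta_2$, and the numbers
\[
m_i(k)=P_1(\beta_i)/P_2'(\beta_i)
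\]
satisfy $m_2<0<m_1+m_2$ (Lemma \ref{l:alg}). The viscosities enter only through $b$ and
\[
\theta=2\mu+4b-\tfrac32 .
\]
The \emph{modulus} of a roll-wave is the $k$ with $X(k)=X$, or $k=0$ if $X\le2\pi$.

\begin{theorem}[Limiting stability conditions]\label{main}
Fix the viscosities and $k_*\in[0,1]$. There is $\delta_0>0$ such that the following hold for every roll-wave with $F<2+\delta_0^2$ whose modulus and viscosities are within $\delta_0$ of these values.
\begin{enumerate}
\item[(i)] If $k_*\in\{0,1\}$ or $\Ind(k_*)>0$, the wave is 1d-unstable.
\item[(ii)] If $\Ind(k_*)<0$, the wave is 1d-stable. It is stable in two dimensions if in addition
\begin{equation}\label{crit}
b<\frac14\qquad\text{and}\qquad \frac1{m_2(k_*)}<\theta<\frac1{m_1(k_*)} .
\end{equation}
\item[(iii)] The wave is unstable if $b>1/4$. It is also unstable if $\Ind(k_*)<0$ and $\theta m_i(k_*)>1$ for $i=1$ or $i=2$.
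\end{enumerate}
\end{theorem}

The theorem assumes nothing about the amplitude or the period. It does not assume (A), which we prove for all $k$. Its proof does not use Proposition \ref{p:barker}. With that proposition we get the following two consequences.

\begin{corollary}[One-dimensional stability region]\label{c:1d}
Fix $\nu$ and $\epsilon>0$. For $F$ close enough to $2$, every roll-wave with $X\in[X_l+\epsilon,X_r-\epsilon]$ is 1d-stable, and every roll-wave with $X\notin[X_l-\epsilon,X_r+\epsilon]$ is 1d-unstable.
\end{corollary}

\begin{corollary}[Viscosity thresholds]\label{c:2d}
Let $\theta_*=\sup_{k_l<k<k_r}1/m_1(k)$. Then $0.7<\theta_*<\infty$. For fixed viscosities and $F>2$ close enough to $2$, the following hold.
\begin{enumerate}
\item[(a)] If $b<1/4$ and $\theta<\theta_*$, there are stable roll-waves, with sonic depth tending to one as $F\to2^+$.
\item[(b)] If $b>1/4$ or $\theta>\theta_*$, every roll-wave is unstable.
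\item[(c)] If $b<1/4$ and $\theta<-0.63$, the waves with $k^2$ near $0.9$ are unstable, although they have no unstable spectrum with $\xi=0$ or with $\eta=0$.
\end{enumerate}
\end{corollary}

Thus the critical viscosity is exactly $\nu=1/3$ for the Newtonian stress, and $\nu=3/4+\theta_*/2>1.1$ for the Laplacian stress. Part (c) applies to every admissible stress with $\nu=0.1$, the value used for the stability diagrams in \cite{BJNRZ}.

\subsection{Discussion and open problems}
The two conditions in \eqref{crit} have different origins. The condition on $\theta$ compares transverse dispersion with transverse diffusion. The condition on $b$ is invisible in the amplitude operator at first order in $\delta$. It fixes the sign of the mean cross-slope mass flux created by tilting the wave, a quantity of size $\delta^6$ which dominates at the longest transverse wavelengths.

We take the squared eigenfunctions from \cite{KSF,BD} and the first-order correction from \cite{BN1}. The interlacing of modulation speeds, and the division of low frequencies according to the size of $|\xi|/\delta$, come from the one-dimensional analysis in \cite{NR,JNRZ}.

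We do not decide the borderline cases $k_*\in\{k_l,k_r\}$, $b=1/4$ and $\theta m_i=1$. The constant $\delta_0$ is not claimed to be uniform as $\nu\to0$. Our two-dimensional results are spectral, and we do not address nonlinear stability in two dimensions.

\subsection{Plan of the paper}
Section \ref{s:2} shows that all roll-waves near onset are governed by KdV, and computes the limiting spectral data. Section \ref{s:3} reduces the eigenvalue problem to a scalar equation and confines the possible unstable eigenvalues. Section \ref{s:4} expands the Evans function and proves the main results.

\section{Roll-waves in the limit $F\to2^+$}\label{s:2}

From now on we consider a sequence of roll-waves, indexed by $n$, along which $F\to2$, the modulus tends to $k_*$, and the viscosities converge to the given ones. It suffices to prove Theorem \ref{main} along a subsequence of each such sequence. We usually suppress $n$. We write $\av{\cdot}$ for the mean over a period, and $\av{\phi,\psi}=\av{\overline\phi\psi}$.

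\subsection{Asymptotics of profiles}\label{s:prof}
In the mass coordinate $\tx$, defined by $d\tx=\bar h\,dx$, the profile $h=\bar h$ solves
\begin{equation}\label{prof}
\nu jh''-\Big(\frac{j^2}h+\frac{h^2}{2F^2}\Big)'+g(h)=0,\qquad g=1-\frac{|u|u}h,\quad u=c-\frac jh .
\end{equation}
The function $g$ has the sign of $S(h)-c$, where $S(h)=\sqrt h+j/h$. If $j=0$, then \eqref{prof} is a first-order autonomous equation and has no periodic orbit. If $j<0$, evaluation at the extrema gives $S(h_{\max})\le c\le S(h_{\min})$, which is impossible since $S$ is increasing. Hence $j>0$, and we take $j=1/F$.

\begin{lemma}\label{l:prof}
Necessarily $F>2$. Put a crest at $\tx=0$, and write $Y=\delta\tx/\sqrt\nu$ and $\bar h=1+\delta^2(U_n(Y)-1)/3$. Then $c=1+j+O(\delta^4)$, all derivatives of $U_n$ are uniformly bounded, and
\begin{equation}\label{Un}
U_n''+\tfrac12U_n^2=C_n+O(\delta)
\end{equation}
for bounded constants $C_n$. Along a subsequence $U_n\to U$ in $C^\infty_{\rm loc}$, where:
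\begin{itemize}
\item if $k_*=0$, then $U\equiv1$ and $X\to2\pi$;
\item if $0<k_*<1$, then $U$ is the cnoidal wave of modulus $k_*$ with $\av{U''^2}=\av{U'^2}$;
\item if $k_*=1$, then $U$ is a solitary wave and the orbits $(U_n,U_n')$ converge to its homoclinic loop. The fraction of a period spent outside any fixed neighborhood of the saddle tends to zero.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Phi(h)=h^2/2+1/h$. Multiplying \eqref{prof} by $1$, by $\nu jh'-j^2\Phi$ and by $h'$, and integrating over a period, gives
\begin{equation}\label{three}
\int g=0,\qquad\int g\Phi=0,\qquad\int\Phi'(h)h'^2=0 .
\end{equation}
In particular $h_{\min}<1<h_{\max}$. The function $S$ decreases and then increases, with minimum at $h_*=(2/F)^{2/3}$. So $S=c$ has two roots $h_1<h_*<h_2$. Since $g(h_{\min})<0$ and $\int g=0$, we have $h_1<h_{\min}<h_2<h_{\max}$. A closed orbit meets a transversal at most once, so $h$ has one maximum and one minimum per period.

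By \eqref{three}, the $|g|$-weighted means of $\Phi$ over $\{h<h_2\}$ and over $\{h>h_2\}$ agree. Hence there are $h_-\in(h_1,h_2)$ and $h_+>h_2$ with $\Phi(h_-)=\Phi(h_+)$. With $\varpi=h_+h_-$, this says $h_++h_-=2/\varpi$, so $\varpi\le1$. The inequality $S(h_-)<S(h_+)$ reads
\[
F\varpi>\sqrt{h_+}+\sqrt{h_-}=(2/\varpi+2\sqrt\varpi)^{1/2}\ge2 .
\]
Thus $F>2$, and $F\to2$ forces $\varpi\to1$ and $h_\pm\to1$. It follows that $h_2\to1$, $c\to3/2$ and $h_1\to1$.

Let $A=\max|h_i-1|$, so that $A\gtrsim\delta^2$. Near $h=1$ we have $g=(\frac34+O(|h-1|+A))(h-h_1)(h-h_2)$. Consider a monotone arc that ends at an extremum and on which $|h-1|\lesssim A$. Integrating \eqref{prof} against $h'$ gives $\sup h'^2\lesssim A^2\sup|h'|+A^3$, so $|h'|\lesssim A^{3/2}$ there. This applies to the descent from $h=1$ to $h_{\min}$. The energy $\nu jh'^2/2+\int_{h_2}^hg$ is nondecreasing while $h\ge1$. Therefore $\int_{h_2}^{h_{\max}}g\lesssim A^3$, and $|h-1|\lesssim A$, $|h'|\lesssim A^{3/2}$ on the whole orbit.

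Write $h=1+AH(\sqrt A\,\tx)$ and $h_i=1+AH_i$. Along a subsequence, the limit $H$ is a bounded solution of
\[
\tfrac{2\nu}3H''+(H-H_1)(H-H_2)=0,\qquad H'(0)=0,\quad H(0)\ge\max(0,H_2),
\]
with $H_1\le0$, $H_1\le H_2$ and $\max|H_i|=1$. If $H_1=H_2=-1$, then $H$ is concave and bounded, so $H\equiv-1$, contradicting $H(0)\ge0$. Hence $H_1<H_2$, and $H$ is the center, a periodic orbit, or the homoclinic orbit.

In the first two cases the periods converge. In the third, monotonicity between crest and trough confines the tail of the $n$th profile to a small neighborhood of $H_1$, and the derivative is small there by interpolation. This gives the asserted convergence of orbits.

Let $H_*=(H_1+H_2)/2$. For the center, $h_{\min}<1<h_{\max}$ gives $H_2=0$ and $H_*=-1/2$. In the other two cases \eqref{three} gives $\int HH'^2=0$. Differentiating the limit equation and integrating against $H'$, we get $\frac\nu3\int H''^2=-H_*\int H'^2$. So $H_*<0$ in all cases.

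Since $(h_1+h_2)/2=h_*+O(A^2)=1-\delta^2/3+O(A^2)$, we obtain $\delta^2/A\to-3H_*>0$. Thus $A\asymp\delta^2$ and $c=S(h_2)=S(1)+O(\delta^4)$. Rewriting these facts in terms of $U_n$ gives \eqref{Un}, and $\int U''^2=\int U'^2$ when $U$ is nonconstant. The limit of $X$ determines which case occurs.
\end{proof}

\subsection{The limiting KdV spectrum}\label{s:kdv}
Let $p$ be the periodic solution of $p'^2=f(p)$ with $p(0)=e_3$. Its range is $[e_3,e_2]$, its period is $2K/\sqrt{e_1-e_3}$, and $\av p=p_0$. Averaging $(p^lp')'$ for $l=0,1,2$ gives
\[
\av{p^2}=g_2/12,\qquad\av{p'^2}=J=g_2p_0/2-6\av{p^3},\qquad\av{p''^2}=RJ .
\]
In particular $D,J>0$. The scaling $p\mapsto t^2p(t\,\cdot)$ multiplies $e_i,p_0,R,\alpha_i,\beta_i$ by $t^2$. It leaves $m_i$ and the right side of \eqref{ind} unchanged. Unless stated otherwise we scale so that $R=1$. Then $U=-12p$ is the wave of Lemma \ref{l:prof}.

Put $\cH=\partial^2+U$. The KdV eigenvalue problem is
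\begin{equation}\label{kdv}
zw+(\cH w)'=0,\qquad w=e^{\zeta Y}\times\text{periodic},\quad\zeta\in i\mathbb R,\quad|\zeta|\le\pi/X(k).
\end{equation}
We use three known facts (\cite{KSF,BD}; see \cite[\S\S1.1.3, 2.3]{BJNRZ}). Every eigenvalue is imaginary. Zero is an eigenvalue only for $\zeta=0$. There it has algebraic multiplicity three and geometric multiplicity two.

For $a\notin[e_3,e_2]$ and $\tau^2=f(a)$, set $W=(p-a)\exp\int_0^Y\tau/(p-a)$. Direct differentiation gives
\begin{equation}\label{W}
(W,W',W'')=\Big(p-a,\ p'+\tau,\ \tfrac12f'(p)+\frac{\tau(p'+\tau)}{p-a}\Big)\exp\int_0^Y\frac\tau{p-a},\qquad\cH W'=-4\tau W .
\end{equation}

\begin{lemma}\label{l:kdv}
The nonzero eigenvalues of \eqref{kdv} are $z=4\tau$ with $a\in(-\infty,e_3)\cup(e_2,e_1)$, and the eigenfunctions are $W'$. They are all algebraically simple, and
\begin{equation}\label{pair}
\av{W,W'}=\tau(p_0-a),\qquad\av{W,W''}=f(a)-J,\qquad-\frac{\av{W,W'''+W^{(5)}}}{\av{W,W'}}=\frac{4N(a)}{p_0-a}.
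\end{equation}
As $a\to e_i$ we have $\zeta\to0$ and $z/\zeta\to\alpha_i$. Moreover $\alpha_1<0<\alpha_2<\alpha_3$.
\end{lemma}

\begin{proof}
By conjugation we may take $\tau=i\sigma$ with $\sigma>0$. If $f(a)=-\sigma^2$ has three distinct roots, the corresponding functions $W$ are independent: by \eqref{W} their Wronskian reduces to a Vandermonde determinant. For nonreal $a$, $\Re(\tau/(p-a))$ has a fixed nonzero sign, so $W$ is unbounded. For real $a$ the Floquet exponent is $i\kappa(a)$, where $\kappa(a)=\sigma\av{(p-a)^{-1}}$.

Averaging the identity $\tau\partial_a(\tau/(p-a))+(p'/(p-a))'=2(p-a)$ gives
\[
\kappa'(a)=2(a-p_0)/\sigma,\qquad d\kappa/d\sigma=4(p_0-a)/f'(a).
\]
With $\kappa_0=2\pi/X(k)$, expansion of $p$ near its extrema gives $\kappa(e_3^-)=\kappa_0$ and $\kappa(e_2^+)=-\kappa_0$, and clearly $\kappa(e_1)=0$. Hence $z/\zeta\to\alpha_i$. Also $\kappa>\kappa_0$ on $(-\infty,e_3)$, and $\kappa$ increases from $-\kappa_0$ to $0$ on $(e_2,e_1)$.

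Suppose that there are three real roots $a_3<a_2<a_1$. Then
\[
(a_2-a_3)\frac d{d\sigma}\big(\kappa(a_3)-\kappa(a_2)\big)=2-(a_1-p_0)\Big(\frac1{a_1-a_3}+\frac1{a_1-a_2}\Big).
\]
This is negative exactly when $p_0<g_2/(6a_1)-a_1$. The last expression decreases in $a_1>0$, so it suffices to check $a_1=e_1$. There the condition is $(E/K)(1+k'^{-2})>2$, where $k'^2=1-k^2$. It holds because $\operatorname{dn}(x)\operatorname{dn}(x+K)=k'$ gives $E/K=\av{\operatorname{dn}^2}>k'$.

At $\sigma=0$ this inequality says $\alpha_2<\alpha_3$. For $\sigma>0$ it gives $\kappa_0<\kappa(a_3)-\kappa(a_i)<2\kappa_0$ for $i=1,2$. So the three Floquet multipliers are distinct. At a double root $a_1=a_2$, the additional solution $\partial_aW$ grows linearly, because $\kappa'\ne0$. Thus each eigenvalue is geometrically simple. The adjoint eigenfunction is $W$, so algebraic simplicity follows from the first identity in \eqref{pair}.

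The first two identities in \eqref{pair} are immediate from \eqref{W}. Next,
\begin{equation}\label{G}
\Im(\overline{W'}W'')=\sigma G,\qquad G=4a^2+4pa-2p^2-g_2/2 .
\end{equation}
Using $W'''=12pW'-4\tau W$, we find $\av{W',W''}=\tau\av G$ and $\av{W'',W'''}=\tau(4J-4f(a)-12\av{pG})$. The last quotient in \eqref{pair} is therefore $(\av{(1+12p)G}-4J+4f(a))/(p_0-a)$. Inserting the moments of $p$ gives $4N(a)/(p_0-a)$.
\end{proof}

The last quotient in \eqref{pair} is the real part of the correction that defines $\Ind$ in \cite{BN1,B,BJNRZ}. This proves \eqref{ind}.

\begin{lemma}\label{l:ends}
We have $R+12p_0>0$ for all $k$. Also $\Ind(k)>0$ if $k^2\le1/2$ or $k'^2\le10^{-11}$.
\end{lemma}

\begin{proof}
Scale to period $2\pi$. Then $R\ge1$ by Wirtinger's inequality, and $p_0=-\frac1{12}+\frac12\sum_{l\ge1}\sinh^{-2}(l\pi K'/K)$ by \cite[\S23.8]{DLMF}. This proves the first claim.

If $k^2\le1/2$, then $p_0<e_2\le0<e_1$ and $g_3\ge0$. So $N(0)=-g_3-(R+12p_0)g_2/6<0$, and $\Ind(k)>0$.

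If $k'^2\le10^{-11}$, use the normalization $e_1-e_3=3$ and put $t=3E/K$. Then $K>14$, $3/4<p_0<1$, $g_2\le12$, $-g_3\ge7.99$ and $k'^2/t<10^{-9}$. From \eqref{data},
\[
5J=2g_2t-36k'^2(1+k'^2)\le24t,\qquad7RJ=-36g_3t-432k'^2(1-4k'^2+k'^4)\ge287t .
\]
Hence $R>8.5$, and $N(-3)\ge-100.01+8.5(7-3p_0)+84p_0>0$. Since $-3<e_3$, we get $\Ind(k)>0$.
\end{proof}

We write $P_l(z,\zeta)=\zeta^lP_l(z/\zeta)$ for the associated homogeneous polynomials.

\begin{lemma}\label{l:alg}
For every $k$,
\begin{equation}\label{P1}
P_1(\alpha_i)=-4JP_3'(\alpha_i)/f'(e_i),\qquad P_1<0\ \text{ on }(-\infty,\alpha_3].
\end{equation}
If $\Ind(k)\le0$, then $\gamma>0$. If $\Ind(k)<0$, then $\alpha_1<\beta_1<\alpha_2<\beta_2<\alpha_3$, $P_3(\beta_i)/P_2'(\beta_i)<0$, $m_2<0<m_1+m_2$, and the following hold.
\begin{enumerate}
\item[(a)] For real $(\omega,\xi)\ne0$ with $P_2(\omega,\xi)\ge0$, the number $m(\omega,\xi)=P_1/\partial_\omega P_2$ is defined and lies in $[m_2,m_1]$.
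\item[(b)] For $\zeta\in i\mathbb R$, $\varsigma\ge0$, $\Re z>0$ and $0\le r\le\Re z$,
\[
\Re\frac{P_3(z,\zeta)}{P_2(z,\zeta)}>0,\qquad\Re\frac{rP_1(z,\zeta)}{P_2(z,\zeta)+\varsigma}\in[m_2,m_1].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell_i(x)=(p_0-e_i)x-f'(e_i)$. We have $\sum1/f'(e_i)=0$, $\sum f'(e_i)=3g_2$ and $\sum e_if'(e_i)=9g_3$. These give
\[
\ell_1\ell_2+\ell_1\ell_3+\ell_2\ell_3=-3x(Dx-5J).
\]
Evaluating at $x=\alpha_i$ gives the identity in \eqref{P1}. In particular $P_1(\alpha_3)<0$, and $P_1$ is increasing because $f(p_0)>0$.

If $\Ind\le0$, then all $\gamma_i\ge0$. They cannot all vanish, since $N-f$ is a quadratic with leading coefficient $R+12p_0>0$. If $\Ind<0$, then all $\gamma_i>0$, so $P_2/P_3$ decreases between its poles. This gives the interlacing and the sign of $P_3(\beta_i)/P_2'(\beta_i)$. The sign of $m_2$ follows from \eqref{P1}, and $m_1+m_2=48JD/(\gamma f(p_0))>0$.

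Let $\beta=(\beta_1+\beta_2)/2$. Then $m(\omega,\xi)$ is an affine function of $\xi/(\omega-\beta\xi)$. On $\{P_2\ge0\}$ this quotient lies between its values at $\omega=\beta_i\xi$. This proves (a).

The first claim in (b) follows from $P_2/P_3=\sum\gamma_i/(z-\alpha_i\zeta)$. For the second, write $\zeta=i\xi$. If $(\xi,\varsigma)\ne0$, let $\omega_\pm$ be the two real roots of $P_2(\omega,\xi)=\varsigma$. Then
\[
\frac{P_1}{P_2+\varsigma}=\sum_\pm\frac{m(\omega_\pm,\xi)}{z-i\omega_\pm},\qquad m(\omega_+,\xi)+m(\omega_-,\xi)=m_1+m_2 .
\]
Since $\Re(r/(z-i\omega_\pm))\in[0,1]$, the real part in question is a convex combination of $0$, $m(\omega_\pm,\xi)$ and $m_1+m_2$. All of these lie in $[m_2,m_1]$. If $\xi=\varsigma=0$, the quotient $P_1/P_2$ is $(m_1+m_2)/z$, and the same conclusion holds.
\end{proof}

\section{Estimates on possible unstable eigenvalues}\label{s:3}

Write the perturbation of $(h,u,v)$ as $e^{\lambda t+i\eta y}(\bar hw,u,i\eta V)$. With $q=\bar hu-jw$ and $\partial_x=\bar h\partial_\tx$, the linearized equations are
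\begin{gather}
\lambda w+q_\tx-\eta^2V=0,\label{m}\\
\lambda\bar hu-ju_x+q\bar u_x+j^2(\bar h^2w)_x=\bar hw-2\bar uu+\nu(\bar hu_x+\bar h\bar u_xw)_x-\eta^2\big(\mu\bar hu+\mu'\bar hV_x+\mu''(\bar hV)_x\big),\label{u}\\
\lambda\bar hV-jV_x+j^2\bar h^2w=-\bar uV+\mu(\bar hV_x)_x-\nu\eta^2\bar hV+\mu'(\bar hu)_x+\mu''(\bar hu_x+\bar h\bar u_xw).\label{v}
\end{gather}
For $\eta=0$ and $\Re\lambda\ge-1/2$, the equation for $v$ decouples and forces $v=0$. Then \eqref{v} merely defines $V$.

We call $\lambda\in\sigma(\xi,\eta)$ \emph{critical} if $(\lambda,\xi,\eta)\ne0$ and $\Re\lambda\ge-\delta^6\min(1,\xi^2+\eta^2)$. If there is no critical eigenvalue, then (D1) and (D2) hold.

\subsection{Critical eigenvalues converge to zero}

\begin{lemma}\label{l:zero}
Along any sequence of critical eigenvalues, $(\lambda,\eta)\to0$.
\end{lemma}

\begin{proof}
Return to the unknown $v$, divide the momentum equations by $\bar h$, and use the variable $\tx$. Keep the transport operator $\lambda-j\partial_\tx$. The other coefficients are within $O(\delta^2)$, with all derivatives, of their values for $\bar h=\bar u=1$, $j=1/2$.

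In this proof let $\bk=(\xi,\eta)\in\mathbb R^2$ be the Fourier variable, $s=\lambda-ij\xi$ and $A=s+\mu|\bk|^2$. The frozen system is
\[
sw+i\bk\cdot\bu=0,\qquad\mathbf B\bu=(\mathbf e_1-i\bk/4)w,\qquad\mathbf B=\operatorname{diag}(A+2,A+1)+b\,\bk\bk^T .
\]
For $\Re\lambda\ge-1/2$ we have $|\mathbf B^{-1}|\lesssim(1+|\bk|^2)^{-1}$. So the true momentum equations can be solved by a Neumann series, and the eigenvalue problem becomes
\[
(T+O(\delta^2))w=0,\qquad T(s,\bk)=s+i\bk\cdot\mathbf B^{-1}(\mathbf e_1-i\bk/4).
\]
The error is measured in operator norm on Bloch functions with norm $\|(1+|\bk|)\hat w\|_{\ell^2}$. Since $T$ is Lipschitz in $s$, it suffices to show that $T$ is bounded away from zero on $\Re s\ge0$, outside any neighborhood of $(s,\bk)=0$. Now $T-s$ is bounded, and tends to $1/(4\nu)$ as $|\bk|\to\infty$ with $s$ bounded. So we need only exclude zeros.

The product $T\det\mathbf B$ is the monic cubic in $s$
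\[
(A+1)\Big[s(A+2)+i\xi+\big(\tfrac14+bs\big)\Big(|\bk|^2+\frac{\eta^2}{A+1}\Big)\Big].
\]
Suppose that it vanishes at $s=i\omega$ with $\bk\ne0$. Put $e=\eta^2/|A+1|^2$, so that $\eta^2\ge e\omega^2$. Real and imaginary parts give
\[
4\omega^2\ge\xi^2+\eta^2>0,\qquad\xi=-\omega(2+a-e/4)\quad\text{for some }a\ge\mu|\bk|^2>0 .
\]
Then $\xi^2\ge4\omega^2(1+a-e/4)$, and hence $4\omega^2\ge4\omega^2(1+a)$, a contradiction. So the number of roots in $\Re s>0$ is constant on the connected set $\bk\ne0$. It is zero, because for $\xi=0$ and small $\eta$ the roots are near $-2$, $-1$ and $-\eta^2/4$. For $\bk=0$ we have $T=s$.
\end{proof}

\subsection{The amplitude operator}
Let $\eps=\eps_n\to0$ be any scale with $\varkappa:=\delta^2/(\nu\eps^2)\le2$. Put
\[
d=\frac\eps2,\quad Y=\eps\tx,\quad\lambda=\frac{\nu\eps^3}4\Lambda,\quad\eta^2=\nu\eps^3r,\quad z=\Lambda+r,\quad q=\frac{\nu\eps^2}4Q,\quad Z=-4V .
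\]
We replace $U_n$ by $\varkappa U_n(\sqrt\varkappa\,Y)$, so that $\bar h=1+\nu\eps^2(U_n-\varkappa)/3$, and set $\cH_n=\partial^2+U_n$. We factor $e^{\zeta Y}$ out of the unknowns. Thus $\partial$ means $\partial_Y+\zeta$ acting on periodic functions, and $\|\cdot\|_s$ is the $H^s$ norm in $Y$, normalized by the period. Critical eigenvalues satisfy, for large $n$,
\begin{equation}\label{critical}
\Re z\ge r-d^2\min(1,|\zeta|^2+r).
\end{equation}
An operator is $O(d^l)$ if its norm from $H^{s+s_0}$ to $H^s$ is at most $C_sd^l$ for each $s$, with a fixed $s_0$.

\begin{lemma}\label{l:amp}
Let $(z,\zeta,r)$ range over a bounded subset of $\mathbb C^3$. For large $n$, \eqref{u}--\eqref{v} determine $Q$ and $Z$ as operators acting on $w$. They are analytic in $(z,\zeta,r)$, and real for real parameters. The eigenvalue problem is equivalent, with multiplicities, to $\cL w=0$, where
\begin{equation}\label{L}
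\cL:=(1+\tfrac d2\partial)(z-r+\partial Q+rZ)=z+\partial\cH_n+d(\varkappa\partial^2+\partial^4-\theta r\partial)+O(d^2).
\end{equation}
The operator $\cL:H^{s+2}\to H^s$ is Fredholm of index zero. For each $s$ and large $n$, uniformly in the period,
\begin{equation}\label{apriori}
\|w\|_{s+1}\le C_s(\|\cL w\|_s+\|w\|_0).
\end{equation}
\end{lemma}

\begin{proof}
The operator acting on $(u,V)$ in \eqref{u}--\eqref{v} is a triangular Fourier multiplier with diagonal entries $2-\eps\partial/2-\nu\eps^2\partial^2$ and $1-\eps\partial/2-\mu\eps^2\partial^2$, plus $O(\eps^2)$ coefficients times $(\eps\partial)^l$ with $l\le2$. A Neumann series inverts it uniformly on $H^s$. It also shows that $Z$ and $Q-Q_*$ are uniformly bounded on $H^s$, where
\[
Q_*=\partial^2(1-\eps\partial/4-\nu\eps^2\partial^2/2)^{-1}.
\]
So $z-r+\partial Q+rZ$ differs from $\partial Q_*$ by an operator that is uniformly bounded from $H^{s+1}$ to $H^s$. At large frequency $\kappa$, the symbol of $\partial Q_*$ has modulus $\gtrsim|\kappa|\min(\kappa^2,\eps^{-2})$. It therefore absorbs this difference outside a bounded set of frequencies. This proves \eqref{apriori}, since $(1+d\partial/2)^{-1}$ is uniformly bounded. The same estimate holds along the segment joining $z-r+\partial Q+rZ$ to $\partial Q_*$, so the index is zero.

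Let $H=\bar h-1$. By Lemma \ref{l:prof}, $\bar u=1+H/2+O(\eps^4)$, and $j=1/2-\delta^2/4+O(\eps^4)$. Substituting $u=(jw+q)/\bar h$ in \eqref{u} gives
\[
2q-\tfrac12q_\tx=\tfrac12(\delta^2+3H)w+\tfrac\nu2w_{\tx\tx}-\tfrac12(\lambda+\mu\eta^2)w-\tfrac34(Hw)_\tx+O(\eps^4).
\]
The remainder is a differential expression in $w$, $Q$ and $V$ of order at most two. In scaled variables,
\begin{equation}\label{Q}
Q-\tfrac d2\partial Q=\cH_nw-d\big(\tfrac12\Lambda w+\partial((U_n-\varkappa)w)+2\mu rw\big)+O(d^2).
\end{equation}
Similarly \eqref{v} gives $V-d\partial V=-w/4+bd\,\partial w+O(d^2)$. By the uniform invertibility above,
\[
Q=\cH_n+d\big(-\tfrac12(z+\partial\cH_n)+\varkappa\partial+\partial^3+(\tfrac12-2\mu)r\big)+O(d^2),\qquad Z=1+d(1-4b)\partial+O(d^2).
\]
Inserting these in \eqref{m} gives \eqref{L}. We have only eliminated unknowns by means of invertible analytic families, and this preserves multiplicities.
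\end{proof}

Suppose that $\cL w=0$ with $\zeta$ imaginary, $r$ real and $\|w\|_0=1$. By \eqref{apriori}, all Sobolev norms of $w$ are bounded. Pairing \eqref{L} with $\cH_nw$ removes the Hamiltonian term and gives
\begin{equation}\label{energy}
(\Re z)\av{\cH_nw,w}=-d\,\Re\av{\cH_nw,(\varkappa\partial^2+\partial^4-\theta r\partial)w}+O(d^2).
\end{equation}

\subsection{Critical eigenvalues are $O(\delta^3)$}

\begin{proposition}\label{p:cube}
Critical eigenvalues satisfy $|\lambda|+\eta^2=O(\delta^3)$.
\end{proposition}

\begin{proof}
If not, choose $\eps$ so that $|\Lambda|+r=1$. Along a subsequence $\varkappa\to0$, so $U_n\to0$ with all derivatives. Also $\eps\to0$ by Lemma \ref{l:zero}. Hence $zw+\partial^3w=o(1)$, and pairing with $w$ gives $\Re z\to0$. By \eqref{critical}, $r\to0$. So $|z|\to1$ and $\|\partial^3w\|_0\to1$.

By interpolation, $\|\partial w\|_0$ is bounded below. Now \eqref{energy} gives $\Re z=-d\|\partial^3w\|_0^2/\|\partial w\|_0^2+o(d)$, which contradicts \eqref{critical}.
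\end{proof}

\section{Expansion of the Evans function: proof of Theorem \ref{main}}\label{s:4}

Until \S\ref{s:hom} we assume $k_*<1$. We choose $\eps$ so that the period in $Y$ is exactly that of the limit, namely $X(k_*)$, or $2\pi$ if $k_*=0$. Then $\varkappa\to1$ and $U_n\to U$ in $C^\infty$.

\subsection{Reduction, and nonzero KdV eigenvalues}\label{s:LS}
Fix an eigenvalue $(z_0,\zeta_0)$ of \eqref{kdv}. Let $\phi_l$ be smooth functions converging in $C^\infty$ to a basis of the kernel, and let $\psi_i$ be a basis of the adjoint kernel. Let $\Pi$ be the orthogonal projection onto $\{\psi_i\}^\perp$. Let $\mathcal X$ be a complement of the kernel defined by orthogonality to smooth functions.

For $(z,\zeta,r)$ in a fixed neighborhood of $(z_0,\zeta_0,0)$ and large $n$, the map $\Pi\cL:\mathcal X\to\operatorname{ran}\Pi$ has a uniformly bounded inverse in the high Sobolev norms. Indeed it has index zero. If the bound failed, \eqref{L} and \eqref{apriori} would produce in the limit a nonzero element of the kernel lying in $\mathcal X$.

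So there are unique $w_l\in\phi_l+\mathcal X$ with $\Pi\cL w_l=0$. The eigenvalues near $z_0$ are, with multiplicity, the zeros of the Evans function
\[
\cE=\det M,\qquad M_{il}=\av{\psi_i,\cL w_l}.
\]
It is analytic and converges uniformly to the corresponding KdV function. Since $\partial_r\cL=O(d)$ and $\partial_r^2\cL=O(d^2)$ at fixed $z$, we have $\partial_r\cE=O(d)$ and $\partial_r^2\cE=O(d^2)$.

Let $0<k_*<1$ and $z_0\ne0$. By Lemma \ref{l:kdv} and Hurwitz's theorem, there is a unique eigenvalue $z_n(r)$ near $z_0$ with $\zeta=\zeta_0$. Its eigenfunction converges to $W'$ at $r=0$. Since $\cH W'=-z_0W$, \eqref{energy} and \eqref{pair} give the first of the limits
\begin{equation}\label{first}
\frac{\Re z_n(0)}d\to\frac{4N(a)}{p_0-a},\qquad\frac{\partial_rz_n(0)}d\to\theta\frac{\av{W,W''}}{\av{W,W'}}=\frac{4\theta(f(a)-J)}{z_0(p_0-a)} .
\end{equation}
The second follows by differentiating $M=0$, because $\partial_zM\to\av{W,W'}$ and $\partial_rM/d\to-\theta\av{W,W''}$.

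The first limit proves Theorem \ref{main}(i) when $\Ind(k_*)>0$. If $k_*=0$, then $U\equiv1$, and $w=e^{iY/2}$ is an eigenfunction with $z_0=-3i/8$. This eigenvalue is simple, since $\kappa^3-\kappa=-3/8$ has no other root in $\frac12+\mathbb Z$. The same argument gives $\Re z_n(0)/d\to3/16$, which proves (i) for $k_*=0$.

\subsection{The Evans function near the origin}

\begin{proposition}\label{p:evans}
Let $0<k_*<1$ and $\Ind(k_*)\le0$. Along a subsequence, on a fixed neighborhood of $0\in\mathbb C^3$, one can take
\[
\cE=\cO(z,\zeta)+d\,\cV(z,\zeta)+dr\,\cW(z,\zeta,r).
\]
The three functions are analytic and uniformly bounded, with real Taylor coefficients. The function $\cO$ is odd and $\cV$ is even. As $n\to\infty$ and $\varrho=|z|+|\zeta|+|r|\to0$,
\begin{equation}\label{exp}
\cO=P_3(z,\zeta)+o(\varrho^3),\qquad\cV=P_2^n(z,\zeta)+O(\varrho^4),\qquad\cW=\chi_n-\theta P_1(z,\zeta)+o(\varrho).
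\end{equation}
Here $P_2^n$ is a real quadratic form converging to $P_2$, and
\begin{equation}\label{chi}
\chi_n=96\,\gamma\nu Jd^3\,(1-4b+o(1)).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: parity.} The kernel of $\partial\cH$ is invariant under $Y\mapsto-Y$. Its odd elements solve $\cH w=0$ with $w(0)=0$, so they are multiples of $U'$. Hence it is spanned by $U'$ and an even nonconstant function $\phi_2$. We take
\[
\phi_1=U_n',\qquad\psi_1=1,\qquad\psi_2=U-\av U,\qquad\mathcal X=\{U',\ \phi_2-\av{\phi_2}\}^\perp .
\]
Note that $1\in\mathcal X$ and $\Pi1=0$.

By \eqref{Un} and $U_n'(0)=0$, the function $U_n$ is within $O(d)$ of its even part $U_n^e$. So $\cE$ is within $O(d)$ of the determinant built from $z+\partial(\partial^2+U_n^e)$ and $\phi_1=(U_n^e)'$. Reflection conjugates this operator at $(z,\zeta)$ to its negative at $(-z,-\zeta)$. Since exactly one of $\phi_1,\phi_2,\psi_1,\psi_2$ is odd, that determinant is odd in $(z,\zeta)$. Hence the even part of $\cE(z,\zeta,0)$ is $O(d)$. This gives the decomposition, with $\partial_r\cW=O(d)$.

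\emph{Step 2: conservation and translation.} By the definition of $\cL$,
\begin{equation}\label{row}
M_{1l}=(1+d\zeta/2)\av{(z-r)w_l+\zeta Qw_l+rZw_l}.
\end{equation}
So the first row of $M$ vanishes at the origin. The translation mode $(w,u)=(\bar h_\tx,\bar u_x)$ has $q=0$. So at the origin $Q\phi_1=0$ and $w_1=\phi_1$, and the first column vanishes too. Since $\av{\phi_1}=0$, we have $M_{11}=r\av{Z\phi_1}+O(\varrho^2)$. Therefore $\cV=O(\varrho^2)$ and $\cO=O(\varrho^3)$, and $\chi_n:=\cW(0)$ satisfies
\begin{equation}\label{chi1}
d\chi_n=\av{Z\phi_1}M_{22}(0).
\end{equation}

\emph{Step 3: the leading polynomials.} By Montel's theorem we may assume that $\cO,\cV,\cW$ converge to $\cO_\infty,\cV_\infty,\cW_\infty$. The function $\cO_\infty$ is the KdV Evans function. It has a triple zero in $z$ at $\zeta=0$, and it vanishes on three branches with $z/\zeta\to\alpha_i$. So its cubic part is a nonzero real multiple of $P_3$. We rescale $\psi_2$ to make this multiple equal to one.

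Fix a small imaginary $\zeta\ne0$, and let $z_0$ be on the $i$th branch. The zeros of $\cO(\cdot,\zeta)$ are symmetric about the imaginary axis, so the simple zero near $z_0$ is imaginary. For imaginary arguments, $\cV$ and $\partial_z\cO$ are real. Hence
\[
\Re z_n(0)/d\to-\cV_\infty/\partial_z\cO_\infty,\qquad\partial_rz_n(0)/d\to-\cW_\infty/\partial_z\cO_\infty .
\]
Compare with \eqref{first} and let $\zeta\to0$ along the branch. Using \eqref{P1},
\begin{align*}
\cV_\infty&=\gamma_iP_3'(\alpha_i)\zeta^2+o(\zeta^2)=P_2(\alpha_i)\zeta^2+o(\zeta^2),\\
\cW_\infty|_{r=0}&=\frac{4\theta JP_3'(\alpha_i)}{f'(e_i)}\zeta+o(\zeta)=-\theta P_1(\alpha_i)\zeta+o(\zeta).
\end{align*}
A quadratic or linear form is determined by its values on three distinct lines. This proves \eqref{exp}.

\emph{Step 4: the entry $M_{22}(0)$.} Take $\zeta=r=0$. By \eqref{L}, $\cL\phi_1=z\phi_1+O(d^2z)$ and $\cL1=z+\phi_1+O(d^2)$. Thus $\cL(\phi_1-z)=-z^2+O(d^2z)$, and so $w_1=\phi_1-z+O(d^2z)$. With \eqref{row} this gives
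\[
M_{11}=-z^2(1+O(d^2)),\qquad M_{12}=O(z),\qquad M_{21}=O(d^2z).
\]
So the coefficient of $z^2$ in $\cE$ is $-M_{22}(0)+O(d^2)$. By Step 3 it equals $d(\gamma+o(1))$. Hence $M_{22}(0)=-d(\gamma+o(1))$.

\emph{Step 5: the transverse flux.} For the translation mode and $\lambda=\eta=0$, equation \eqref{v} is exactly
\[
\bar uV-jV_x-\mu(\bar hV_x)_x=-j^2\bar h\bar h_x+b(\bar h\bar u_x)_x .
\]
Multiply by $\Gamma=\bar h/\bar u$ and integrate over a period:
\[
\int\bar hV\,dx=-\int\Gamma_x\big(jV+\mu\bar hV_x+b\bar h\bar u_x\big)\,dx .
\]
Here $\bar h_x$ has size $\eps^3$. Up to errors $O(\eps^4)$, we have $\Gamma_x=\bar u_x=\bar h_x/2$, $V=-\bar h_x/4$ and $V_x=0$. Therefore
\[
\int V\,d\tx=\Big(\frac{1-4b}{16}+O(\eps)\Big)\int\bar h_x^2\,dx .
\]
Since $\bar h_\tx=\nu\eps^3\phi_1/3$ and $\av{U'^2}=144J$, we get $\av{Z\phi_1}=-96\nu Jd^3(1-4b+o(1))$. Now \eqref{chi1} and Step 4 give \eqref{chi}.
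\end{proof}

In particular, as $n\to\infty$ and $\varrho\to0$,
\begin{equation}\label{E}
\cE/d=P_2^n+\chi_nr-\theta rP_1+P_3/d+o(|r|\varrho+\varrho^3/d).
\end{equation}

\subsection{Stability: proof of (ii)}\label{s:stab}
Let $\Ind(k_*)<0$. Near the origin, $\cE(z,\zeta,0)$ is $dP_2^n$ plus terms of higher order, and $P_2^n$ has distinct real roots. So (D3) and (H1) hold.

Assume either \eqref{crit} or $r=0$. Under \eqref{crit} we have $\chi_n>0$ and $\theta m<1$ for all $m\in[m_2,m_1]$. When $r=0$, the terms involving $\chi_n$ and $\theta$ below are absent. Suppose that there is a sequence of critical eigenvalues.

By Proposition \ref{p:cube} and \eqref{apriori}, we may assume that $(z,\zeta,r)\to(z_0,\zeta_0,r_0)$ and that the eigenfunctions converge to a nonzero solution of \eqref{kdv}. Then $z_0$ is imaginary, so $r_0=0$ by \eqref{critical}. If $z_0\ne0$, then \eqref{energy} and \eqref{pair} give $\lim\Re z/d\le\Ind(k_*)<0$, contradicting \eqref{critical}. So $z_0=0$, hence $\zeta_0=0$, and $0<\varrho\to0$.

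Pass to a subsequence along which $(z,\zeta,r)/\varrho\to(\hat z,\hat\zeta,\hat r)\ne0$ and $\varrho/d\to\ell\in[0,\infty]$. By \eqref{critical}, $\Re\hat z\ge\hat r\ge0$.

\emph{Case 1: $\ell=\infty$.} Dividing $\cE=0$ by $\varrho^3$ gives $P_3(\hat z,\hat\zeta)=0$. So $\hat z=\alpha_i\hat\zeta$ for some $i$, $\hat r=0$, and $\hat\zeta\ne0$. The function $\cO(\cdot,\zeta)$ has a unique zero $z^0=(\alpha_i+o(1))\zeta$, which is imaginary by symmetry. Also $r\cW=o(\varrho^2)$. Hence $\cE=0$ reads
\[
(P_3'(\alpha_i)+o(1))\zeta^2(z-z^0)+d\,(P_2(\alpha_i)+o(1))\zeta^2=0 .
\]
So $\Re z=-d(\gamma_i+o(1))$ with $\gamma_i>0$, contradicting \eqref{critical}.

If $\ell<\infty$, divide \eqref{E} by $\varrho^2$. The quotient $\chi_nr/\varrho^2$ then has a finite limit $\varsigma\ge0$, and
\begin{equation}\label{lim}
P_2+\varsigma-\theta\hat rP_1+\ell P_3=0\quad\text{at }(\hat z,\hat\zeta).
\end{equation}
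Moreover $\ell\varsigma=0$, because $\chi_n=O(d^3)$.

\emph{Case 2: $\ell<\infty$ and $\Re\hat z>0$.} Divide \eqref{lim} by $P_2+\varsigma$. Since $\ell\varsigma=0$, Lemma \ref{l:alg}(b) shows that the result has positive real part, a contradiction.

\emph{Case 3: $\ell<\infty$ and $\Re\hat z=0$.} Then $\hat r=0$. Write $(\hat z,\hat\zeta)=i(\hat\omega,\hat\xi)$. The real and imaginary parts of \eqref{lim} are $P_2(\hat\omega,\hat\xi)=\varsigma$ and $\ell P_3(\hat\omega,\hat\xi)=0$. Since $P_2$ and $P_3$ have no common root and $\ell\varsigma=0$, we must have $\ell=0$.

Write $z=x+i\omega$ and $\zeta=i\xi$, so that $x=o(\varrho)$. Since $P_2^n$ is a real quadratic form, $\Im P_2^n(z,\zeta)=x\,\partial_\omega P_2^n(\omega,\xi)$ exactly. Also $\chi_nr$ is real. The imaginary part of \eqref{E} therefore gives
\[
x=\big(\theta m(\hat\omega,\hat\xi)+o(1)\big)r+(B+o(1))\frac{\varrho^2}d,\qquad B=\frac{P_3}{\partial_\omega P_2}(\hat\omega,\hat\xi).
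\]
By Lemma \ref{l:alg}(a), $\theta m(\hat\omega,\hat\xi)<1$. If $\varsigma=0$, then $\hat\omega=\beta_i\hat\xi$ for some $i$, and $B<0$. If $\varsigma>0$, then $\varrho^2/d=O(\chi_nr/d)=o(r)$. In both cases $x-r\le-c(r+\varrho^2/d)$ for some $c>0$, contradicting \eqref{critical}.

So there is no critical eigenvalue for large $n$, and (ii) is proved. Note that when $\zeta=0$, the residues $m(\omega,0)$ all equal $(m_1+m_2)/2>0$. Thus critical eigenvalues with $\xi=0$ are excluded under the weaker assumptions
\begin{equation}\label{weak}
b<1/4,\qquad\theta(m_1+m_2)<1 .
\end{equation}

\subsection{Instability: proof of (iii)}\label{s:inst}
In view of (i), whose last case is proved in \S\ref{s:hom}, we may assume $0<k_*<1$ and $\Ind(k_*)\le0$.

Let $b>1/4$ and fix a large $n$. By Proposition \ref{p:evans},
\[
\cE(z,0,r)=d(\gamma^nz^2+\chi_nr)+O(|z|^3+|rz|+r^2),\qquad\gamma^n>0>\chi_n .
\]
For small $r>0$ there is a zero $z\sim\sqrt{-\chi_nr/\gamma^n}$. Then $\Re\Lambda=\Re z-r>0$.

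Next, \eqref{E} shows that for fixed $\hat r>0$,
\[
d^{-5}\cE(d^2\hat z,\,id^2,\,d^2\hat r)\to P_2(\hat z,i)-\theta\hat rP_1(\hat z,i),
\]
locally uniformly in $\hat z$. By Hurwitz's theorem, the waves are unstable whenever
\begin{equation}\label{unst}
P_2(\cdot,i)-\theta\hat rP_1(\cdot,i)\ \text{ has a zero with }\Re\hat z>\hat r\text{ for some }\hat r>0 .
\end{equation}
A simple root $\beta_l$ of $P_2$ gives the zero $\hat z=i\beta_l+\theta m_l\hat r+O(\hat r^2)$. So \eqref{unst} holds if $\theta m_l>1$.

\subsection{The homoclinic limit: end of the proof of (i)}\label{s:hom}
Let $k_*=1$, $\eps=\delta/\sqrt\nu$ and $\eta=0$. In this subsection we do not factor out $e^{\zeta Y}$. Equation \eqref{m} is $Q'=-\Lambda w$. For $\Lambda$ near a fixed nonzero value, put $W=-Q/\Lambda$, so that $W'=w$. By \eqref{Q}, the eigenvalue problem is an ordinary differential equation
\begin{equation}\label{ode}
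\Lambda W+W'''+U_nW'=d\big(\Lambda W'+((U_n-1)W')'\big)+O(d^2)(W,W',W'').
\end{equation}
Write $U_n=-12p_n$. The limit $p=-U/12$ solves $p'^2=f(p)$, now with $e_1=e_2=e>0$ and $e_3=-2e$. Take
\[
a=e_3-\tfrac1{16},\qquad\sigma=\sqrt{-f(a)}=\tfrac12(e-a).
\]
The other two roots $a_\pm$ of $f=-\sigma^2$ are nonreal. Let $\Lambda=4\tau$ with $\tau$ near $i\sigma$, and continue the three roots in $\tau$.

Use as a frame the three vectors in \eqref{W}, without the exponential, evaluated at $(p_n,p_n')$. This frame is uniformly invertible. By Lemma \ref{l:prof}, it transforms \eqref{ode} into a system with matrix
\[
\operatorname{diag}\Big(\frac\tau{p_n-a_-},\ \frac\tau{p_n-a},\ \frac\tau{p_n-a_+}\Big)+o(1),
\]
uniformly in $Y$. The real parts of the outer entries have opposite signs and are bounded away from zero. The real part of the middle entry is small.

The ratios of the outer components to the middle one satisfy Riccati equations whose linear parts are uniformly hyperbolic. By contraction they have a periodic solution of size $o(1)$, continuous in $\tau$. This gives a Floquet solution of \eqref{ode} whose direction is within $o(1)$ of the middle vector. Its exponent is continuous in $\tau$ and satisfies
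\[
\zeta_n(\tau)=\av{\tau/(p_n-a)}+o(1)\to\zeta_\infty(\tau):=\tau/(e-a).
\]
The limit solves $\zeta^3-12e\zeta+4\tau=0$. At $\tau=i\sigma$ we have $\zeta_\infty=i/2$ and $d\zeta_\infty/d\tau>0$. So for a small fixed $t>0$, $\Re\zeta_n(i\sigma+t)>0$ for large $n$.

At $\tau=i\sigma$, put $\mathcal F=\Im(\overline{W'}W'')+2\sigma|W|^2$. Multiplying \eqref{ode} by $\overline{W'}$ and taking imaginary parts gives
\[
\mathcal F'=d\,\Im\big(\Lambda|W'|^2+(U_n-1)\overline{W'}W''\big)+O(d^2)|(W,W',W'')|^2 .
\]
By \eqref{G}, the value of $\mathcal F$ on the middle vector is $\sigma f'(a)/2+o(1)>0$. So for our solution $\mathcal F\asymp|(W,W',W'')|^2$, and $2\Re\zeta_n=\av{\mathcal F'/\mathcal F}$.

At the saddle the middle vector corresponds to $W=e^{iY/2}$. There the coefficient of $d$ in $\mathcal F'$ equals $(2^{-5}-2^{-3})|W|^2<0$. The rest of the orbit occupies a vanishing fraction of the period, so $\Re\zeta_n(i\sigma)<0$ for large $n$. Hence $\Re\zeta_n(i\sigma+t_n)=0$ for some $t_n\in(0,t)$. This is a Bloch eigenvalue with $\Re\Lambda=4t_n>0$, and Theorem \ref{main} is proved. \qed

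\subsection{Proof of the corollaries}
By Proposition \ref{p:barker} and Lemma \ref{l:ends}, $\Ind<0$ on $(k_l,k_r)$ and $\Ind>0$ on $(0,1)\setminus[k_l,k_r]$. Corollary \ref{c:1d} follows from Theorem \ref{main} and the compactness of $[0,1]$.

For Corollary \ref{c:2d} we evaluate the formulas at two points of $(k_l,k_r)$, in the normalization $e_1-e_3=3$. The entries are rounded.
\[
\begin{array}{c|c|c}
k^2&0.9&0.9999\\\hline
E/K&0.428524&0.166946\\
R&8.38691&8.57100\\
\alpha_1,\alpha_2,\alpha_3&-2.800,\ 3.287,\ 18.898&-0.007,\ 0.007,\ 14.403\\
\gamma_1,\gamma_2,\gamma_3&20.356,\ 0.901,\ 15.782&13.763,\ 13.663,\ 5.495\\
\beta_1,\beta_2&2.935,\ 9.857&0.000,\ 11.999\\
P_1(x)&23.33\,x-642.6&34.55\,x-553.0\\
m_1,m_2&2.24,\ -1.61&1.40,\ -0.35
\end{array}
\]
The second column gives $\theta_*>0.7$. Since $m_1>48JD/(\gamma f(p_0))$, which is bounded below on $[k_l,k_r]$, we have $\theta_*<\infty$.

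(a) If $0\le\theta<\theta_*$, some $k\in(k_l,k_r)$ satisfies \eqref{crit} by the definition of $\theta_*$. If $\theta<0$, then $\theta>-3/2$, and $k^2=0.9999$ satisfies \eqref{crit}. Theorem 1.6 of \cite{BJNRZ} provides roll-waves with modulus tending to $k$ and $j\to1/2$. Normalizing $j=1/F$ changes the viscosities by a factor tending to one, so Theorem \ref{main}(ii) applies.

(b) By Theorem \ref{main} and compactness, only the case $\theta>\theta_*$, $k_*\in\{k_l,k_r\}$ remains. There $\Ind=0$ and $\gamma>0$. By continuity, the roots of $P_2$ lie in $[\alpha_1,\alpha_3]$. If they are distinct, then $\theta m_1\ge\theta/\theta_*>1$, so \eqref{unst} holds. If $\beta$ is a double root, then $P_1(\beta)\ne0$ by \eqref{P1}, and the zeros in \eqref{unst} satisfy $\gamma(\hat z-i\beta)^2\sim i\theta\hat rP_1(\beta)$. One of them has real part of order $\sqrt{\hat r}$, so \eqref{unst} holds again.

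(c) At $k^2=0.9$ we have $\theta m_2>1$, so the waves are unstable by Theorem \ref{main}(iii). They are 1d-stable by (ii). They satisfy \eqref{weak} because $\theta<0$, so there is no unstable spectrum with $\xi=0$ either. \qed

\end{document}
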